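\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfx}{\mathsf{x}}
\begin{document}

\title{Discrete spectrum for actions of locally compact quantum groups and a conjecture of Maz\'a\v{c} on quantum automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a locally compact quantum group $\G$ act on a von Neumann algebra, preserving a faithful normal state. We show that the convolution operators are compact on the GNS space if and only if the functionals whose convolution operator has a bounded kernel span a dense subspace of $L^1(\G)$. In that case every subrepresentation of the GNS space contains a dense set of vectors given by bounded operators, and the algebra is injective if $\G$ is coamenable. For $\mathrm{SL}^+_b(2,\R)$, $b>0$, this proves Maz\'a\v{c}'s conjecture that quantum automorphic forms exist whenever the spectrum is discrete. It also identifies the algebra of a non-trivial ergodic action with discrete spectrum as the injective factor of type III$_1$.
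\end{abstract}

\section{Introduction}

In 1981 H\o egh-Krohn, Landstad and St\o rmer showed that a von Neumann algebra carrying an ergodic action of a compact group is injective and contains each irreducible representation with finite multiplicity \cite{HLS}. Boca extended the multiplicity bound to compact quantum groups \cite{Boca}. In both settings the isotypical subspaces of the GNS space consist of bounded operators. This is easy to see, because the projection onto such a subspace is convolution by an integrable function.

For a noncompact group the matter is more delicate. A square integrable automorphic form for a lattice need not be bounded. If the lattice is cocompact, smooth forms are bounded by the Sobolev embedding, an argument which presupposes a compact manifold. Adve has shown that for $\mathrm{PSL}(2,\R)$ and commutative multiplication, boundedness already follows from discreteness of the spectrum. This is a main step in his converse theorem for hyperbolic surfaces \cite{Adve}.

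Maz\'a\v{c} has recently proposed to describe unitary two-dimensional conformal field theories by actions of the quantum group $\mathrm{SL}^+_b(2,\R)$ of \cite{Ip, DSSV} on von Neumann algebras \cite{Mazac}. A compact boundary condition should correspond to an ergodic action with an invariant state whose GNS space is a discrete sum of irreducible representations, one for each Virasoro primary. Bulk theories are described by two commuting actions. To multiply primaries, and so to derive crossing equations, one needs the test vectors in each summand to come from bounded operators. These operators are called quantum automorphic forms. Their existence is taken as a hypothesis in \cite{Mazac}, and is conjectured there to be automatic (see Sect.~1.4 of that paper). The algebras in question are factors of type III$_1$, so no Sobolev embedding is at hand.

In this note we prove the conjecture for $b>0$, that is, for central charge $c\geq 25$. This is the range in which $\mathrm{SL}^+_b(2,\R)$ is known to be a locally compact quantum group.

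The main result holds for every locally compact quantum group $\G$ and does not require ergodicity. If the elements of $L^1(\G)$ act by compact operators on the GNS space, then the positive ones which act with a bounded kernel span a dense subspace (Theorem 4.2). It follows that bounded vectors are dense in every subrepresentation, and that a dense set of convolution operators are of trace class. If $\G$ is coamenable, the algebra is injective (Cor.~4.4).

Compactness of a Markov operator does not by itself make its eigenfunctions bounded, as the Ornstein--Uhlenbeck semigroup shows. The additional ingredient is an inequality of Harnack type, $\omega\leq\omega'*\omega$, between positive elements of $L^1(\G)$. On a group it can be arranged by looking at supports. We obtain it on any quantum group by inverting a convolution operator on one of its spectral subspaces: the inverse powers grow at most geometrically and can be summed (Prop.~3.2). Compactness then allows one to absorb the high frequencies, as in Ehrling's lemma, and this gives an estimate from $L^1$ to $L^2$. We pass to $L^\infty$ by the duality argument familiar from heat kernels \cite{Davies}.

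For $\mathrm{SL}^+_b(2,\R)$ we make the bounded vectors explicit. They include all smooth vectors with a specified exponential decay in the spectral variable of the Cartan generator, and in particular the usual analytic core (Theorem 5.3). Combined with a theorem of \cite{Mazac}, our result shows that all non-trivial ergodic actions with discrete spectrum take place on the same factor (Cor.~5.4). A second hypothesis made in \cite{Mazac}, a compatibility of the modular group with the decomposition into irreducibles, is neither used nor proved here.

Sect.~2 fixes the notation and recalls the modular theory of an invariant state. Sect.~3 contains the Harnack inequality, Sect.~4 the main theorem, and Sect.~5 the application to $\mathrm{SL}^+_b(2,\R)$.

\section{Preliminaries}

\noindent{\it Locally compact quantum groups.} We follow \cite{KV, Kustermans}. Inner products are linear in the first variable. The von Neumann algebra $M=L^\infty(\G)$ acts standardly on $L^2(\G)$. Hence every element of $L^1(\G)=M_*$ is a vector functional $\omega_{\eta,\eta'}=(\,\cdot\,\eta,\eta')$, and every positive one has the form $\omega_\eta=\omega_{\eta,\eta}$. The coproduct is $\Delta(m)=W^*(1\otimes m)W$, and we write
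$$\omega*\mu=(\omega\otimes\mu)\Delta,\qquad \lambda(\omega)=(\omega\otimes\id)(W),\qquad \overline\omega(m)=\overline{\omega(m^*)}.$$
Since $\Delta$ is injective, the products $\omega*\mu$ span a dense subspace of $L^1(\G)$.

Let $R$ be the unitary antipode and $\tau$ the scaling group. We call $\omega$ {\it entire} if $t\mapsto\omega\tau_t$ extends to an entire function with values in $L^1(\G)$. Such functionals are dense, because the averages
$$\omega^{(k)}=\int_\R e_k(t)\,\omega\tau_t\,dt,\qquad e_k(t)=(k/\pi)^{1/2}e^{-kt^2},$$
are entire and converge to $\omega$.

A unitary representation $U\in B(H)\overline\otimes M$ gives a contractive nondegenerate representation $\pi(\omega)=(\id\otimes\omega)(U)$ of $L^1(\G)$. For entire $\omega$,
$$\pi(\omega)^*=\pi(\overline\omega R\tau_{-i/2}).\eqno(2.1)$$
Thus the entire functionals map onto a dense selfadjoint subspace of a nondegenerate $C^*$--algebra. This applies in particular to $\lambda$.
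\medskip

\noindent{\it Actions with an invariant state.} Throughout, $\alpha:N\to N\overline\otimes M$ is a right action of $\G$ on a von Neumann algebra, and $\theta$ is a faithful normal state with $(\theta\otimes\id)\alpha=\theta(\cdot)1$. Left actions are right actions of the opposite quantum group. Let $(H,\Omega)$ be the GNS space of $\theta$, and $S=J\nabla^{1/2}$ its Tomita operator.

The convolution operators $T_\omega=(\id\otimes\omega)\alpha$ satisfy $T_\omega T_\mu=T_{\omega*\mu}$. If $\omega\geq0$, then $T_\omega$ is completely positive and $\theta T_\omega=\|\omega\|\theta$. The formula $U(x\Omega\otimes\xi)=\alpha(x)(\Omega\otimes\xi)$ defines an isometric representation of $\G$, which is therefore unitary \cite[Cor.~4.16]{BDS}. From now on $\pi$ denotes the associated representation of $L^1(\G)$, so that
$$\pi(\omega)x\Omega=T_\omega(x)\Omega,\qquad x\in N.$$
We say that the action has {\it discrete spectrum} if every $\pi(\omega)$ is compact. In that case $H$ is a direct sum of irreducible representations with finite multiplicities.

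The next lemma is known, cf.\ \cite{Vaes, RV}. We give the argument in order to fix the signs.
\medskip

\noindent{\bf 2.1. Lemma.} {\it For $\omega\in L^1(\G)$ and $t\in\R$,
\begin{description}
\item{\rm a)} $\nabla^{it}\pi(\omega)\nabla^{-it}=\pi(\omega\tau_t)$, and if $\omega$ is entire then $\pi(\omega\tau_z)\nabla^{iz}\subset\nabla^{iz}\pi(\omega)$ for all complex $z$,
\item{\rm b)} $J\pi(\omega)^*J=\pi(\omega R)$.
\end{description}}

\noindent{\it Proof} Since $T_\omega(x)^*=T_{\overline\omega}(x^*)$, we have
$$\pi(\overline\omega)S\subset S\pi(\omega).\eqno(2.2)$$
By density we may assume $\omega$ entire. Taking adjoints in (2.2) and using (2.1) gives $\pi(\overline\mu\tau_{-i})S^*\subset S^*\pi(\mu)$ for every entire $\mu$. With $\mu=\overline\omega$, this and (2.2) yield $\pi(\omega\tau_{-i})\nabla\subset\nabla\pi(\omega)$.

Let $\xi,\eta$ have compact spectral support for $\log\nabla$. The entire function $z\mapsto(\pi(\omega\tau_z)\nabla^{iz}\xi,\nabla^{i\overline z}\eta)$ is bounded on horizontal strips and, by the last inclusion, has period $i$. So it is constant, which proves a). Comparing a) at $z=-i/2$ with (2.2), we get
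$$J\pi(\overline\omega)J=\pi(\omega\tau_{-i/2})=\pi(\overline\omega R)^*,\eqno(2.3)$$
and this is b).
\medskip

\noindent{\it The self-polar form.} Put $j(x)=\nabla^{1/4}x\Omega$ and
$$s(x,y)=(j(x),j(y))=(x\Omega,Jy^*\Omega),\qquad x,y\in N.$$
We extend $j$ and $T_\omega$ entrywise to $M_n(N)$, and set
$$s(x,y)=\sum_{k,l}s(x_{kl},y_{kl}),\qquad |x|_s=s(x,x)^{1/2},\qquad \theta_n(x)=(\theta(x_{kl}))_{k,l}.$$
This is the self-polar form of $\theta\otimes\Tr$. Its basic property \cite{Connes} is that
$$x\geq0\quad\Longleftrightarrow\quad s(x,y)\geq0\ \hbox{ for all }y\geq0.\eqno(2.4)$$
In particular, $0\leq x\leq y$ implies $s(x,x)\leq s(x,y)\leq s(y,y)$, that is, $|x|_s\leq|y|_s$. For a scalar matrix $a$, a direct computation gives
$$s(axa^*,y)=s(x,a^*ya),\qquad s(a,y)=\Tr(a\,\theta_n(y)^*).\eqno(2.5)$$
The Hilbert--Schmidt norm of a scalar matrix is denoted by $\|\cdot\|_2$.

\section{A Harnack inequality for convolution operators}

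We shall work with the norm $|\cdot|_s$, since it is monotone on positive elements while the GNS norm is not. We first check that compactness and adjoints carry over to it.
\medskip

\noindent{\bf 3.1. Lemma.} {\it For every $\omega\in L^1(\G)$ there is a bounded operator $\widetilde T_\omega$ on $H$ with $\widetilde T_\omega j=jT_\omega$. It is compact if the action has discrete spectrum. If $\omega\geq0$, then
$$s(T_\omega x,y)=s(x,T_{\omega R}\,y),\qquad x,y\in M_n(N).\eqno(3.1)$$}

\noindent{\it Proof} For entire $\omega$ we may take $\widetilde T_\omega=\pi(\omega\tau_{-i/4})$, by Lemma 2.1 a). The function $z\mapsto\pi(\omega\tau_z)$ is bounded on the strip $-\frac12\leq\mathrm{Im}\,z\leq0$. Its norm is at most $\|\omega\|$ on the upper edge, and also on the lower edge by (2.3). Hence $\|\widetilde T_\omega\|\leq\|\omega\|$, and the first two claims follow by approximation.

It suffices to prove (3.1) for $n=1$. By Lemma 2.1 b),
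$$s(T_\omega x,y)=(x\Omega,\pi(\omega)^*Jy^*\Omega)=(x\Omega,JT_{\omega R}(y^*)\Omega).$$
Since $\omega R\geq0$, we have $T_{\omega R}(y^*)=T_{\omega R}(y)^*$, and (3.1) follows.
\medskip

Call a positive $\omega\in L^1(\G)$ a {\it Harnack functional} if
$$\omega\leq\omega'*\omega\quad\hbox{for some positive }\omega'\in L^1(\G).$$
The Haar state of a compact quantum group is an example. It is essential that $\omega'$ be normal, since it is $\omega'$ that will act compactly.
\medskip

\noindent{\bf 3.2. Proposition.} {\it For every locally compact quantum group, the Harnack functionals are norm dense in the positive cone of $L^1(\G)$.}
\medskip

\noindent{\it Proof} Let $\xi\in L^2(\G)$ and $\varepsilon>0$. By the remark after (2.1), there is a selfadjoint $a\in\lambda(L^1(\G))$ with $\|a\xi-\xi\|<\varepsilon$. Write $a=\lambda(\omega_{\eta,\eta'})$ with $\|\eta'\|=1$. For $\psi\in L^2(\G)$, the vector $a\psi$ is obtained by pairing the first leg of $W(\eta\otimes\psi)$ with $\eta'$. So for $m\in M$,
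$$(\omega_\eta*\omega_\psi)(m^*m)=\|(1\otimes m)W(\eta\otimes\psi)\|^2\geq\|ma\psi\|^2.$$
In other words,
$$\omega_{a\psi}\leq\omega_\eta*\omega_\psi.\eqno(3.2)$$

Let $e$ be the spectral projection of $a$ for $[\frac12,\infty)$, and put $\zeta=e\xi$. Then $\|\xi-\zeta\|\leq2\|\xi-a\xi\|<2\varepsilon$. On the range of $e$ the operator $a$ is invertible, so we may define $\zeta_k=a^{-k}\zeta$ for $k\geq0$. These vectors satisfy
$$a\zeta_{k+1}=\zeta_k,\qquad\|\zeta_k\|\leq2^k\|\zeta\|.$$
For $0<r<\frac14$ the series $\omega=\sum_{k\geq0}r^k\omega_{\zeta_k}$ converges in $L^1(\G)$. By (3.2),
$$\omega\leq\omega_\eta*\sum_{k\geq0}r^k\omega_{\zeta_{k+1}}\leq r^{-1}\omega_\eta*\omega.$$
Thus $\omega$ is a Harnack functional. It tends to $\omega_\zeta$ as $r\to0$, and $\omega_\zeta$ tends to $\omega_\xi$ as $\varepsilon\to0$.

\section{Bounded kernels for actions with discrete spectrum}

We say that a positive $\omega\in L^1(\G)$ has a {\it bounded kernel} if $C\theta(\cdot)1-T_\omega$ is completely positive for some constant $C$. For commutative $N$ this means that $T_\omega$ is an integral operator with kernel at most $C$. Let $\mathcal B$ be the set of these functionals. The first step is an estimate from $L^1$ to $L^2$ which is uniform in the size of the matrices.
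\medskip

\noindent{\bf 4.1. Proposition.} {\it Assume that the action has discrete spectrum, and let $\omega$ be a Harnack functional. There is a constant $C_\omega$ such that, for all $n$ and all positive $y\in M_n(N)$,
$$|T_\omega y|_s\leq C_\omega\|\theta_n(y)\|_2.$$}

\noindent{\it Proof} Let $\omega\leq\omega'*\omega$ and put $z=T_\omega y$. The map $T_{\omega'*\omega-\omega}$ is completely positive, so $0\leq z\leq T_{\omega'}z$. Hence $|z|_s\leq|T_{\omega'}z|_s$.

By Lemma 3.1, $\widetilde T_{\omega'}$ is compact. Since $j(N_+)$ spans a dense subspace of $H$, there are $a_1,\dots,a_m\in N_+$ and $\xi_1,\dots,\xi_m\in H$ with
$$\Big\|\widetilde T_{\omega'}-\sum_{i=1}^m(\,\cdot\,,j(a_i))\xi_i\Big\|\leq\frac12.$$
These data do not depend on $n$ or $y$. Applying both operators to the entries of $j(z)$, we get
$$|z|_s\leq\frac12|z|_s+\sum_i\|\xi_i\|\,\|Z_i\|_2,\qquad Z_i=(s(z_{kl},a_i))_{k,l}.$$
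The functionals $s(\cdot,a_i)$ and $\|a_i\|\theta-s(\cdot,a_i)$ are positive by (2.4). Therefore
$$0\leq Z_i\leq\|a_i\|\,\theta_n(z)=\|a_i\|\,\|\omega\|\,\theta_n(y).$$
The norm $\|\cdot\|_2$ is monotone on positive matrices and $|z|_s$ is finite. So the claim holds with $C_\omega=2\|\omega\|\sum_i\|a_i\|\,\|\xi_i\|$.
\medskip

We can now prove the main theorem.
\medskip

\noindent{\bf 4.2. Theorem.} {\it For an action of a locally compact quantum group $\G$ preserving a faithful normal state, the following are equivalent.
\begin{description}
\item{\rm a)} The action has discrete spectrum.
\item{\rm b)} The linear span of $\mathcal B$ is dense in $L^1(\G)$.
\item{\rm c)} The functionals $\omega$ with $\pi(\omega)$ of trace class are dense in $L^1(\G)$.
\end{description}
If they hold, every product of two positive elements of $L^1(\G)$ is a norm limit of elements of $\mathcal B$. Moreover, for $\omega\in\mathcal B$ with constant $C$ we have $\pi(\omega)H\subset N\Omega$, and if $(\xi_k)$ is an orthonormal family in $H$ and $x_k\Omega=\pi(\omega)\xi_k$, then
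$$\sum_kx_kx_k^*\leq C\|\omega\|\,1.\eqno(4.1)$$}

\noindent{\it Proof} a)$\Rightarrow$b). Let $\omega,\mu$ be Harnack functionals. Put $T=T_{\mu R*\omega}$ and $C=C_\omega C_\mu$. By (3.1) and Prop.~4.1, for positive $x,y\in M_n(N)$,
$$s(Tx,y)=s(T_\omega x,T_\mu y)\leq C\,\|\theta_n(x)\|_2\,\|\theta_n(y)\|_2.\eqno(4.2)$$
By (2.5), the left hand side is unchanged if $x,y$ are replaced by $axa^*$ and $(a^*)^{-1}ya^{-1}$, where $a$ is an invertible scalar matrix. Assume first that $A=\theta_n(x)$ and $B=\theta_n(y)$ are invertible. Put $D=B^{1/2}AB^{1/2}$ and $a=D^{-1/4}B^{1/2}$. Then
$$aAa^*=(a^*)^{-1}Ba^{-1}=D^{1/2},$$
and (4.2) becomes
$$s(Tx,y)\leq C\,\Tr D=C\,\Tr(AB)=C\,s(\theta_n(x),y).$$
Adding $\varepsilon1$ to $x$ and $y$ and letting $\varepsilon\to0$ removes the invertibility assumption. By (2.4), $Tx\leq C\theta_n(x)$ for all $n$ and all positive $x\in M_n(N)$. Thus $\mu R*\omega\in\mathcal B$.

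By Prop.~3.2, the closure of $\mathcal B$ contains all products of two positive functionals. These span a dense subspace, so b) holds.

We next prove the last assertion. Let $\omega\in\mathcal B$ and $y_1,\dots,y_n\in N$. The Schwarz inequality for $T_\omega$ gives, in $M_n(N)$,
$$\big(T_\omega(y_k)^*T_\omega(y_l)\big)_{k,l}\leq\|\omega\|\big(T_\omega(y_k^*y_l)\big)_{k,l}\leq C\|\omega\|\big(\theta(y_k^*y_l)\big)_{k,l}.\eqno(4.3)$$
For $n=1$ this says that $y\Omega\mapsto T_\omega(y)$ extends to a bounded map from $H$ to $N$. Hence $\pi(\omega)H\subset N\Omega$. By continuity, (4.3) remains valid for arbitrary vectors in place of the $y_k\Omega$. For orthonormal vectors it bounds the squared norm of the row $(x_1,\dots,x_n)$ by $C\|\omega\|$, which is (4.1).

b)$\Rightarrow$c). Let $\omega\in\mathcal B$. Since $\theta(xx^*)=\|\nabla^{1/2}x\Omega\|^2$, applying $\theta$ to (4.1) shows that $X=\nabla^{1/2}\pi(\omega)$ is Hilbert--Schmidt. By (2.2), $\pi(\omega)\nabla^{-1/2}\subset JXJ$. Lemma 2.1 a) now gives
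$$\nabla^{1/2}\pi(\omega^{(k)})=\int e_k(t)\,\nabla^{it}X\nabla^{-it}\,dt,$$
$$\nabla^{-1/2}\pi(\omega^{(k)})=\int e_k(t-\tfrac i2)\,\nabla^{it}JXJ\nabla^{-it}\,dt.$$
For the second identity, both sides extend $\pi(\omega^{(k)}\tau_{i/2})\nabla^{-1/2}$, the left one is closed and the right one is bounded. Both integrals are Hilbert--Schmidt. Since $\nabla^{1/2}+\nabla^{-1/2}$ has a bounded inverse, $\pi(\omega^{(k)})$ is Hilbert--Schmidt too.

So the functionals acting by Hilbert--Schmidt operators form a dense subspace. Their products act by trace class operators and again span a dense subspace.

c)$\Rightarrow$a) is clear, as $\pi$ is contractive.
\medskip

\noindent{\bf 4.3. Corollary.} {\it If the action has discrete spectrum and $H_0\subset H$ is a closed invariant subspace, then $H_0\cap N\Omega$ is dense in $H_0$.}
\medskip

\noindent{\it Proof} The restriction of $\pi$ to $H_0$ is nondegenerate. So by Theorem 4.2 b) the vectors $\pi(\omega)\xi$, with $\omega\in\mathcal B$ and $\xi\in H_0$, span a dense subspace of $H_0$. They all lie in $N\Omega$.
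\medskip

\noindent{\bf 4.4. Corollary.} {\it If a coamenable locally compact quantum group acts on $N$ with an invariant faithful normal state and discrete spectrum, then $N$ is injective.}
\medskip

\noindent{\it Proof} For a positive $\omega\in L^1(\G)$, consider the positive functional
$$\phi_\omega(x\otimes y')=(y'T_\omega(x)\Omega,\Omega)$$
on the algebraic tensor product $N\odot N'$. If $\omega\in\mathcal B$, it is dominated by a multiple of a product state. Hence it is continuous for the minimal tensor norm, with norm $\|\omega\|$. By Theorem 4.2, the same holds for $\omega=\mu*\mu$ whenever $\mu$ is a normal state.

By coamenability, $L^1(\G)$ has an approximate identity $(\mu_i)$ consisting of states \cite{BedosTuset}. Then $\pi(\mu_i*\mu_i)\to1$ strongly. So $x\otimes y'\mapsto(xy'\Omega,\Omega)$ is continuous for the minimal norm. Since $\Omega$ is cyclic, the multiplication map $N\odot N'\to B(H)$ is continuous as well. Thus $N$ is semidiscrete, hence injective \cite{EL}.
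\medskip

\noindent{\bf 4.5. Example.} The dual of a discrete group $\Gamma$ acts on the group von Neumann algebra of $\Gamma$ with discrete spectrum. Taking $\Gamma$ non-amenable, we see that coamenability cannot be dropped from Cor.~4.4.

\section{Quantum automorphic forms for $\mathrm{SL}^+_b(2,\R)$}

Fix $b>0$, and put $Q=b+b^{-1}$ and $\G_b=\mathrm{SL}^+_b(2,\R)$.
\medskip

\noindent{\it Faddeev's function.} We use the following properties of the quantum dilogarithm $\Phi_b$, see \cite{FKV}. It is meromorphic, with zeros in $\mathrm{Im}\,z\leq-Q/2$ and poles in $\mathrm{Im}\,z\geq Q/2$. It tends to $1$ as $\mathrm{Re}\,z\to-\infty$, uniformly in horizontal strips. It satisfies
$$\overline{\Phi_b(z)}=\Phi_b(\overline z)^{-1},\qquad\Phi_b(z)\Phi_b(-z)=\Phi_b(0)^2e^{i\pi z^2}.$$
For some constant $\kappa\neq0$, its Fourier transform as a distribution is
$$\int_\R\Phi_b(y)e^{2\pi ity}\,dy=\kappa\,e^{-i\pi t^2}\,\Phi_b(t+\tfrac{iQ}2-i0).\eqno(5.1)$$

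\noindent{\it The representations.} Besides the trivial representation, of conformal weight $h=0$, one has the principal series $\pi_\nu$, $\nu\geq0$, and the complementary series $\pi_\nu$, $\nu\in i(0,Q/2)$. These have weight $h=Q^2/4+\nu^2$ \cite{Mazac}. We realize them on $L^2(\R,dp)$, where $\sfp$ is multiplication by $p$ and $\sfx=\frac i{2\pi}\frac d{dp}$. The positive generators of the modular double act by
$$K=e^{-\pi b\sfp},\qquad E=e^{2\pi b\sfx},\qquad F=u_\nu(\sfp)\,e^{-2\pi b\sfx}\,u_\nu(\sfp)^*,\eqno(5.2)$$
where
$$u_\nu(p)=e^{-2\pi i\nu p}\,\frac{\Phi_b(-p-\nu)}{\Phi_b(p-\nu)}.$$
The function $u_\nu$ is smooth and of modulus one in both series. Formula (5.2) is the realization of \cite{BT}, conjugated by the function $e^{i\pi(\sfp-\nu)^2/2}\Phi_b(\sfp-\nu)^{-1}$ of $\sfp$. For imaginary $\nu$ this conjugation absorbs the modified inner product.

The quantum group $\G_b$ arises from the Drinfeld double of the positive quantum Borel group $\mathbb B$ by dividing out a central copy of $\R$ \cite{Ip, DSSV}. Here $L^\infty(\mathbb B)=B(L^2(\R))$, and both $C_0(\mathbb B)$ and $C^*(\mathbb B)$ are the crossed product of $C_0([0,\infty))$ by dilations. We need only three consequences of this description.
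\begin{description}
\item{\rm i)} The elements $E$, $F$ and $\log K$, which generate the $C^*$--algebras of the two Borel subgroups, are affiliated with the full group $C^*$--algebra $C^*(\G_b)$.
\item{\rm ii)} The restriction of $\pi_\nu$ to the Borel subgroup generated by $E$ and $K$ is given by the $R$--matrix of \cite{BT}, that is, by the unitary
$$V=e^{-i\pi\sfp\otimes\sfp}\;\overline{\Phi_b}(\sfx\otimes1-1\otimes\sfx)\;e^{-i\pi\sfp\otimes\sfp}.$$
Other conventions replace $V$ by $V^*$, which makes no difference below.
\item{\rm iii)} $\G_b$ is coamenable. Indeed, the crossed product above has a character, hence so do the reduced function algebras of the double and of $\G_b$, and \cite{BedosTuset} applies.
\end{description}

\noindent{\bf 5.1. Lemma.} {\it For $a\in C^*(\G_b)$, each $\pi_\nu(a)$ is compact, and $\|\pi_\nu(a)\|\to0$ as $\nu\to+\infty$.}
\medskip

\noindent{\it Proof} By i), $a$ is a norm limit of elements $\psi(F)\phi(\sfp)\psi(E)a$ with $\psi\in C_c([0,\infty))$ and $\phi\in C_c^\infty(\R)$. So it suffices to prove both claims for the operators
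$$X_\nu=\psi(F)\phi(\sfp)\psi(E)=u_\nu(\sfp)\,\chi_-(\sfx)\,(\overline{u_\nu}\phi)(\sfp)\,\chi_+(\sfx),$$
where $\chi_\pm(y)=\psi(e^{\pm2\pi by})$. For some $L$, the function $\chi_-$ is supported in $[-L,\infty)$ and $\chi_+$ in $(-\infty,L]$.

Let $m\in C_c^\infty(\R)$ and $t\geq0$. In the spectral representation of $\sfx$, the operator $m(\sfp)$ is convolution by a Schwartz function $\check m$. Hence the squared Hilbert--Schmidt norm of $\chi_-(\sfx-t)m(\sfp)\chi_+(\sfx)$ is at most
$$\|\psi\|_\infty^4\int_{t-L}^\infty\int_{-\infty}^L|\check m(y-y')|^2\,dy'\,dy.\eqno(5.3)$$
This is finite, and it tends to $0$ as $t\to\infty$. Taking $t=0$ and $m=\overline{u_\nu}\phi$ shows that $X_\nu$ is compact.

As $\nu\to+\infty$, the function $\overline{u_\nu}\phi-e^{2\pi i\nu p}\phi$ tends to $0$ uniformly. Moreover,
$$\chi_-(\sfx)e^{2\pi i\nu\sfp}\phi(\sfp)\chi_+(\sfx)=e^{2\pi i\nu\sfp}\chi_-(\sfx-\nu)\phi(\sfp)\chi_+(\sfx).$$
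So (5.3), with $t=\nu$ and $m=\phi$, gives $\|X_\nu\|\to0$.
\medskip

Our test vectors form the Fr\'echet space
$$\mathcal T=\{f:\ \cosh(\pi Qp)f(p)\hbox{ is a Schwartz function}\}.$$
It contains every function whose derivatives of all orders decay faster than any exponential. This smaller class is the same in (5.2) and in the realization of \cite{BT}. It includes the usual analytic core, spanned by Gaussians multiplied by polynomials and exponentials.
\medskip

\noindent{\bf 5.2. Lemma.} {\it For $f,g\in\mathcal T$ there is $\rho\in L^1(\mathbb B)$ with $(\id\otimes\rho)(V)=(\,\cdot\,,g)f$.}
\medskip

\noindent{\it Proof} Write $\overline{\Phi_b}(y)=\int\varphi(t)e^{2\pi ity}dt$, so that $\varphi$ is the complex conjugate of (5.1). Let $r$ be the complex conjugate of
$$\kappa^{-1}e^{i\pi t^2}\Phi_b(t+\tfrac{iQ}2)^{-1}.$$
The displayed function is holomorphic near the real axis, so $r$ is smooth, and $r\varphi=1$ as distributions. The asymptotics of $\Phi_b$, together with Cauchy's estimates on discs of radius comparable to $(1+|t|)^{-1}$, give
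$$|r^{(k)}(t)|\leq C_k(1+|t|)^ke^{\pi Q|t|}.\eqno(5.4)$$

The operator $e^{2\pi it\sfx}$ is translation by $t$. So if $\rho$ is given by an operator with Schwartz kernel, then $(\id\otimes\rho)(V)$ has the distribution kernel $\varphi(p-p')k_\rho(p,p')$, where
$$k_\rho(p,p')=\rho\big(e^{-i\pi p\,\sfp}\,e^{-2\pi i(p-p')\sfx}\,e^{-i\pi p'\sfp}\big).$$
Up to a quadratic phase, $k_\rho$ is the Fourier--Wigner transform of $\rho$ in the coordinates $(p+p')/2$ and $p-p'$. Hence every Schwartz function on $\R^2$ equals $k_\rho$ for some such $\rho$ \cite[Ch.~1]{Folland}. By (5.4), $f(p)\overline{g(p')}\,r(p-p')$ is a Schwartz function, and the corresponding $\rho$ has the required property.
\medskip

\noindent{\bf 5.3. Theorem.} {\it Let $\G_b$ act on $N$, preserving a faithful normal state. Assume that $H=\bigoplus_iH_i$, where each $H_i$ is trivial or belongs to the principal or complementary series, and that only finitely many of the weights $h_i$ lie below any given bound. For each non-trivial summand let $\iota_i:L^2(\R)\to H_i$ be a unitary intertwiner.
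\begin{description}
\item{\rm a)} For every $f\in\mathcal T$ there is a unique $\Psi_i(f)\in N$ with $\Psi_i(f)\Omega=\iota_if$. The map $\Psi_i:\mathcal T\to N$ is continuous for the operator norm.
\item{\rm b)} $N$ is injective.
\end{description}
The same holds for commuting left and right actions preserving the state, if $H$ is a direct sum of tensor products of two such representations and only finitely many $h_i^L+h_i^R$ lie below any given bound. In a), one then takes the vectors $f\otimes f'$ with $f,f'\in\mathcal T$, omitting a factor if it is trivial, and $\Psi_i$ is continuous in each variable.}
\medskip

\noindent{\it Proof} By Lemma 5.1 the action has discrete spectrum in the sense of Sect.~2. So b) follows from iii) and Cor.~4.4.

By Cor.~4.3 there is a nonzero $x\in N$ with $x\Omega\in H_i$. Choose $\omega\in L^1(\G_b)$ with $\xi=\pi(\omega)x\Omega\neq0$, and then $g\in\mathcal T$ with $(\xi,\iota_ig)=1$. Given $f\in\mathcal T$, take $\rho$ as in Lemma 5.2, and let $\mu$ be its image in the universal measure algebra $C_0^u(\G_b)^*$. By ii), $\pi(\mu)\xi=\iota_if$. Since $L^1(\G_b)$ is a two-sided ideal of the measure algebra \cite{Kustermans}, we have $\mu*\omega\in L^1(\G_b)$, and
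$$\iota_if=\pi(\mu*\omega)x\Omega=T_{\mu*\omega}(x)\Omega\in N\Omega.$$
Uniqueness holds because $\Omega$ is separating. Continuity follows from the closed graph theorem.

For a left action, the convolution operators are the adjoints of those of the associated representation of $\G_b$. The conclusions of Lemmas 5.1 and 5.2 are stable under adjoints, so the same proof applies.

Two commuting actions form an action of the product of $\G_b$ and its opposite, which is coamenable. Functionals $\omega\otimes\omega'$ act compactly by Lemma 5.1, and they span a dense subspace. We may therefore repeat the argument with product functionals and with $g\otimes g'$ in place of $g$.
\medskip

\noindent{\bf 5.4. Corollary.} {\it If a single action of $\G_b$ as in Theorem 5.3 is ergodic and $N\neq\mathbb C$, then $N$ is the injective factor of type {\rm III}$_1$.}
\medskip

\noindent{\it Proof} Under these assumptions $N$ is a factor of type III$_1$, by \cite{Mazac}. It is injective by Theorem 5.3, and its predual is separable because $H$ is. There is only one such factor \cite{Haagerup}.
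\medskip

\noindent{\it Remark} For $|b|=1$, that is, for $1<c<25$, the locally compact quantum group structure of $\mathrm{SL}^+_b(2,\R)$ is supported by evidence in \cite{Mazac} but is not proved there, and we make no claim about this range. The results of Sect.~4 will apply to it unchanged once that structure is established.

\end{document}
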